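# Pati–Salam Inflation as a Global Attractor of Coleman–Weinberg SO(10) Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The homogeneous cosmology of the Coleman–Weinberg SO(10) model is studied analytically, keeping all components of the Higgs field in the **210**. For an explicit cone of quartic couplings, and a sufficiently small ratio of gauge loop to tree level, the potential is shown to have no false vacuum. Almost every initial condition then ends in the vacuum with residual symmetry $SU(4)_{PS}\otimes SU(2)_L\otimes SU(2)_R$. With a nonminimal coupling to gravity, a lower bound on the number of $e$-folds holds for all initial directions and velocities. For almost all of them, the last stage of inflation tends to one Pati–Salam trajectory as the initial field grows. The initial data therefore need no fine tuning. The final oscillations always have a band of parametric resonance.

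## I. INTRODUCTION

If the Higgs field of a grand unified theory drives inflation, the same motion must produce enough expansion and select the correct vacuum. The second requirement is a serious one: in SU(5) new inflation the field tends to roll towards $SU(4)\otimes U(1)$ [1].

Esposito, Miele and Santorelli [2] studied the Coleman–Weinberg potential [3,4] of the **210** of SO(10). They kept three of its components and found numerically about 100 $e$-folds in the Pati–Salam (PS) direction, followed by parametric resonance for suitable couplings. The PS direction was imposed through the initial conditions, and the initial velocity had to be tuned to $4\times10^{-8}$ in their units.

Sufficient conditions for the PS direction to be the *absolute* minimum at tree level are known [5,6]. They do not exclude false vacua in which the field might be trapped. Competing directions are usually examined within symmetric ansätze [6–8]. Much recent work on Coleman–Weinberg inflation in SO(10) uses a gauge-singlet inflaton instead [9].

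It is also known that a nonminimal coupling flattens a Higgs potential [10,11], including that of the SU(5) adjoint [10]. It tends to align multifield motion with a valley [12], and plateaus ease the problem of initial conditions [13]. These results do not say which valley a large multiplet chooses.

The present paper answers that question for the **210**. Its central result is that, in a cone of couplings, the PS orbit is the only local minimum among all 210 directions. The proof averages the Hessian over linear deformations, an idea borrowed from Lawson and Simons [14], and needs no list of critical points. The dynamical argument adapts methods for damped gradient systems [15,16] to Hubble friction and to the Gauss constraint. As in Ref. [2], the universe is flat and homogeneous, and the potential contains the flat-space gauge loop only.

Section II sets up the dynamics. Sections III and IV determine the local minima. Section V finds the final state, Sec. VI treats inflation, and Sec. VII the resonance. Section VIII contains the concluding remarks, and the Appendix proves four inequalities.

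## II. SCALAR-FIELD DYNAMICS WITH NONMINIMAL COUPLING

The reduced Planck mass is set to 1, and $c$ denotes positive constants that may change from line to line. The Higgs field $\Phi$ is a real four-form on $\mathbb R^{10}$, with $|\Phi|^2=\sum_{a<b<c<d}\Phi_{abcd}^2$. Its coupling to curvature is $\frac12\Omega^2R$, where $\Omega^2=M_0^2+\xi|\Phi|^2$. Reference [2] sets $\xi=0$, whereas here $\xi\ge0$.

In the Einstein frame, define
$$\phi=\Phi/\Omega,\qquad n=\phi/|\phi|\in S^{209},\qquad z=1-\xi|\phi|^2=M_0^2/\Omega^2 .$$
The field-space metric $|d\Phi|^2/\Omega^2+6(d\ln\Omega)^2$ becomes
$$ds^2=dr^2+|\phi|^2dn^2,\qquad dr=z^{-1}\sqrt{1+6\xi(1-z)}\;d|\phi| . \tag{2.1}$$
For $\xi>0$, large $\Phi$ corresponds to $z\to0$, an infinitely long cylindrical end, and
$$|d\ln z/dr|\le\sqrt{2/3}. \tag{2.2}$$

The quartic potential and the vector masses take their flat-space forms as functions of $\phi$. The subtraction scale, the vanishing mass term and the additive constant are fixed in the Einstein frame (cf. prescription I of Ref. [11]). This choice is part of the definition of the model when $\xi>0$. With it, $V(\phi)$ is the same function for every $\xi$.

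## III. QUARTIC INVARIANTS OF THE 210

### A. The potential and the vector masses

Let $\gamma_k$ be the operator on $k$-forms obtained by contracting two copies of $\phi$ over $4-k$ indices and dividing by $(4-k)!$. For example, $\gamma_2$ has entries $\gamma_{ab,cd}=\frac12\phi_{abxy}\phi_{cdxy}$. Put
$$t_1={\rm tr}\,\gamma_1^2={\rm tr}\,\gamma_3^2,\qquad t_2={\rm tr}\,\gamma_2^2,\qquad t_\times=\sum_{abcd}\gamma_{ab,cd}\,\gamma_{ad,cb},$$
and define the four-form $\Sigma_{abcd}=2(\gamma_{ab,cd}+\gamma_{ac,db}+\gamma_{ad,bc})$. A basis of quartic invariants consists of $|\phi|^4$ and
$$A=|\phi\wedge\phi|^2=2|\phi|^4-2t_1+t_2,\qquad B=|\Sigma|^2=2t_2-t_\times,\qquad D=4|\phi|^4-t_1. \tag{3.1}$$

On the unit sphere the eigenvalues of $\gamma_1$ lie in $[0,1]$ and sum to 4. Hence $D\ge0$, with equality only on the decomposable forms. These make up the PS orbit $\mathcal P$ of $e_{7890}$. For a displacement $\eta$ normal to $\mathcal P$,
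$$D=2\sum_{k=2}^4k|\eta_k|^2+O(|\eta|^3),$$
where $\eta_k$ has $k$ indices among $1,\dots,6$. Thus $D$ is comparable to the squared distance from $\mathcal P$.

The Appendix shows that the following four quantities are nonnegative on the unit sphere:
$$\begin{aligned}
Z&=12-5D,& C&=3D+B-6A,\\
W&=15-\tfrac{21}4D+6A-B,\qquad& E&=180-33D-42A-7B .
\end{aligned}\tag{3.2}$$

The squared norms of $(\phi\phi)_{45}$, $(\phi\phi)_{210}$ and $(\phi\phi)_{1050}$ used in Ref. [2] are $A/70$, $B/90$ and $C/72$, as comparison with its Eqs. (3.5)–(3.11) shows. The anisotropic part of the tree potential is therefore
$$g_1\frac A{70}+g_2\frac B{90}+g_3\frac C{72}=\frac{g_3}{24}F,\qquad F=D+b_1A+b_2B, \tag{3.3}$$
$$b_1=-2+\frac{12g_1}{35g_3},\qquad b_2=\frac13+\frac{4g_2}{15g_3}.$$

Call the couplings *PS-stable* if $g_3>0$ and $F\ge cD$. Since $3D\le C+6A$, this includes all $g_1,g_3>0$, $g_2\ge0$. The cone $\mathcal C$ of interest is the PS-stable set
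$$g_3>0,\qquad 0\le g_2\le\tfrac54g_3,\qquad 9g_1>35g_3,\qquad 6g_1+14g_2>35g_3 . \tag{3.4}$$
Equivalently, $\frac13\le b_2\le\frac23$ and $b_1>\max(-\frac23,\,1-3b_2)$.

The squared vector masses are the eigenvalues of $\mathcal G^2\mathcal M$. Here $\mathcal G$ is the gauge coupling, $\mathcal M_{ab,cd}=\langle T_{ab}\phi,T_{cd}\phi\rangle$, and $T_{ab}$ generates rotations of the $ab$ plane. Expanding the generators gives
$$\mathcal M=\hat\gamma_1-2\gamma_2+\Sigma,$$
where $\hat\gamma_1$ is the action of $\gamma_1$ on two-forms. One has
$${\rm tr}\,\hat\gamma_1^2=8t_1+16|\phi|^4,\quad {\rm tr}\,\hat\gamma_1\gamma_2=3t_1,\quad {\rm tr}\,\hat\gamma_1\Sigma=0,\quad {\rm tr}\,\Sigma^2=6\,{\rm tr}\,\gamma_2\Sigma=6B .$$
It follows that
$$S\equiv{\rm tr}\,\mathcal M^2=24|\phi|^4-4D+4A+2B\ \ge\ \tfrac{72}5|\phi|^4. \tag{3.5}$$
On $\mathcal P$, $\mathcal M$ is a projector of rank 24, which reproduces the loop term of Ref. [2] there. The eigenvalues quoted in that paper for other directions are not used, because their sum depends on the direction, whereas ${\rm tr}\,\mathcal M=24|\phi|^2$.

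### B. The averaged Hessian

Let $h$ run over an orthonormal basis of real symmetric $10\times10$ matrices. For a quartic invariant $P$, define
$$\mathcal LP(\phi)=\sum_h\frac{d^2}{ds^2}P(e^{sh}\phi)\Big|_{s=0}-160\,P(\phi). \tag{3.6}$$

To evaluate this, let $G_{ijk}$, with $i+j+k=4$, be the contraction of four copies of $\phi$ having $i$ lines in each of the pairs (12), (34), $j$ lines in (13), (24), and $k$ lines in (14), (23). Choose its sign to be positive on $\mathcal P$. Then
$$G_{400}=576|\phi|^4,\qquad G_{310}=36t_1,\qquad G_{220}=16t_2,\qquad G_{211}=4t_\times .$$
The deformation inserts $e^{2sh}$ on each line, and $\sum_hh_{ab}h_{cd}=\frac12(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})$. There are three kinds of contribution:

- Each of the eight lines gives $22G_{ijk}$.
- Each of the $28-i^2-j^2-k^2$ pairs of lines with a common vertex gives $-4G_{ijk}$, by antisymmetry.
- Each disjoint pair gives four times the sum of its two reconnections.

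The reconnections enter with positive signs. Indeed, on $e_{7890}$ all nonzero terms of a contraction have the same sign, and the terms with equal indices on the two lines are common to all three contractions. Hence
$$\mathcal LG_{ijk}=4(i^2+j^2+k^2-24)G_{ijk}+4\big[i^2(G_{i-1,j+1,k}+G_{i-1,j,k+1})+\text{cyclic}\big].$$
In the basis (3.1) this reads
$$\begin{aligned}
\mathcal L|\phi|^4&=-8D,& \mathcal LA&=-96A,\\
\mathcal LD&=-36D-24A+4B,\qquad& \mathcal LB&=24D-48A-56B,
\end{aligned}\tag{3.7}$$
so that $\mathcal LS=-128(3A+B)$.

**Lemma.** *Let the couplings lie in $\mathcal C$. At every critical point of $F$, or of $F/S$, on $S^{209}\setminus\mathcal P$, the Hessian of that function has a negative eigenvalue.*

*Proof.* Write the function as $f=F/Y$, with $Y=|\phi|^4$ or $Y=S$. At a critical point $n$, the invariant $P=F-f(n)Y$ vanishes together with its gradient. Therefore
$$\mathcal LF-f\,\mathcal LY=Y\sum_h{\rm Hess}f\,(hn,hn)\qquad\text{at }n .$$
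It suffices to prove that the left side is negative wherever $D>0$.

For $Y=|\phi|^4$, the left side is
$$(8D-36+24b_2)D-[24+48b_2+8b_1(12-D)]A+(4-56b_2+8b_2D)B .$$
Since $D\le12/5$, the coefficient of $B$ is below $-8$. The coefficient of $A$ is below $k=40-48b_2-\frac{16}3D\le24$. If $k\le0$, the expression is at most $-\frac45D$. If $k>0$, the inequality $A\le D/2+B/6$ bounds it by $(\frac{16}3D-16)D<0$.

For $Y=S$, write $S\mathcal LF-F\mathcal LS=8q(b_1,b_2)$, where
$$\begin{aligned}
q={}&-6(3-2b_2)(6-D)D-72(1+4b_1+2b_2)A+(42+48b_1+36b_2)AD\\
&-12(14b_2-1)B+(5+34b_2)BD+(1+2b_2)(B^2-12A^2)+(8b_2-8b_1-4)AB .
\end{aligned}$$
Direct expansion verifies three identities:
$$\begin{aligned}
-3q(0,\tfrac13)={}&\tfrac14\big(\tfrac17E+W\big)(10B+23D)+Z\big(30A+\tfrac{141}{56}B\big)\\
&+4AB+\tfrac{501}{28}D+\big(60A^2-12AD+\tfrac{1713}{112}D^2\big),\\
-9q(-\tfrac23,\tfrac59)={}&\tfrac{32}{21}BE+C\big(\tfrac{22}{21}E+W+6D\big)+\tfrac1{28}Z(2010A+593B+3D),\\
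-3q(-\tfrac23,\tfrac23)={}&B\big(\tfrac57E+3D+12A\big)+\tfrac13C(E+B+3D)+Z\big(24A+\tfrac{65}7B\big).
\end{aligned}\tag{3.8}$$
The quadratic form in the first identity is positive definite. By (3.2), all three right sides are therefore nonnegative. They are positive when $A=0$ and $D>0$, since then $C\ge3D$.

As $q$ is affine in $(b_1,b_2)$, the same holds for $-q$ on the broken line joining the three points. Every point of $\mathcal C$ is reached from this line by increasing $b_1$, and $\partial q/\partial b_1=-8A(36-6D+B)$ is negative when $A>0$. Thus $q<0$ wherever $D>0$. ∎

### C. Sharpness

Some restriction on positive couplings is necessary. Consider the $SU(5)\otimes U(1)$ direction $n_5=\omega^2/(2\sqrt{10})$, where $\omega=\omega_1+\dots+\omega_5$ is the Kähler form of $\mathbb C^5$. It has $(D,A,B)=(\frac{12}5,\frac95,\frac{18}5)$.

The space normal to its orbit in the sphere consists of the four inequivalent real representations in Table 1. There is no singlet, so $n_5$ is critical for every invariant function, and the Hessian is a scalar on each representation. For a unit vector $\eta$ in one of them, the table gives the coefficient of $s^2$ along $(n_5+s\eta)/\sqrt{1+s^2}$.

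**Table 1.**

| $\eta$ | $\tau$ | $\sigma$ | $D$ | $A$ | $B$ | $F-f_5S$ at $b_2=5/9$ |
|---|---|---|---|---|---|---|
| $24$ | $1$ | $-2$ | $-12/5$ | $-24/5$ | $-28/5$ | $-7(3b_1+2)/6$ |
| $75$ | $-2$ | $1$ | $0$ | $-12/5$ | $-8$ | $-4(3b_1+2)/15$ |
| $5+\bar5$ | $6$ | $1$ | $0$ | $-12/5$ | $72/5$ | $(76-54b_1)/15$ |
| $40+\overline{40}$ | $0$ | $-1$ | $0$ | $-24/5$ | $-36/5$ | $(34-81b_1)/30$ |

Here $f_5=(F/S)(n_5)=(4+3b_1+6b_2)/48$ and $\sigma=*(\omega\wedge\eta\wedge\eta)$. The number $\tau$ is defined by the polarization $\Sigma(n_5,\eta)=\tau\eta/\sqrt{10}$.

For the first two rows take $\eta=\sum_{i<j}\eta_{ij}\,\omega_i\wedge\omega_j$, with $\eta_{ij}=u_i+u_j$ and $\sum u_i=0$, or with vanishing row sums, respectively. For the last two take the real parts of $dz_1dz_2dz_3dz_4$ and $dz_1dz_2dz_3d\bar z_4$. The entries for $D$, $A$ and $B$ are then
$$-{\rm tr}(\delta\gamma_1)^2,\qquad 4|n_5\wedge\eta|^2+\tfrac65\sigma-\tfrac{18}5,\qquad \tfrac1{10}(4\tau^2+12\tau-72).$$
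The first variation $\delta\gamma_1$ and the form $n_5\wedge\eta$ vanish except on the **24**, where their squared norms are $12/5$ and $3/10$.

The last column is positive for $b_1<-2/3$. So, for $g_2=5g_3/6$ and $9g_1<35g_3$, the orbit of $n_5$ is a nondegenerate local minimum of $F/S$.

## IV. VACUA OF THE ONE-LOOP POTENTIAL

Put $\kappa=3\mathcal G^4/64\pi^2$. By (3.5), the isotropic quartic coupling can be traded for a scale $v$, with the $g_i$ understood at that scale. The general quartic potential plus gauge loop is then
$$V=V_0+\frac{g_3}{24}F(\phi)+\kappa\,{\rm tr}\Big[\mathcal M^2\Big(\ln\frac{\mathcal M}{v^2}-\frac12\Big)\Big],\qquad V_0=12\kappa v^4 . \tag{4.1}$$
Since $\mathcal M=J^TJ$ with $J$ linear in $\phi$, the loop term is the trace of a $C^2$ function of the symmetric matrix with off-diagonal blocks $J,J^T$. Hence $V$ is $C^2$ [17].

Set $y=|\phi|/v$, $\epsilon=24\kappa/g_3$ and $w(n)={\rm tr}\,\mathcal M^2\ln\mathcal M$. With all invariants evaluated at $n$,
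$$V=V_0+\kappa v^4y^4\Big[\frac F\epsilon+w+S\Big(\ln y^2-\frac12\Big)\Big]. \tag{4.2}$$
On $\mathcal P$ this becomes
$$V_{PS}(y)=V_0\,[1+y^4(4\ln y-1)]. \tag{4.3}$$

For $\xi>0$ one has $y<y_\infty=1/(v\sqrt\xi)$. It is assumed that $y_\infty>1$, so that the vacuum belongs to field space.

From now on $\epsilon$ is taken below a positive threshold that depends only on $b_1$, $b_2$ and, if $\xi>0$, $y_\infty$. This is the usual situation in which the loop is small compared with the tree level. At weak gauge coupling it is compatible with the neglect of scalar loops, which requires $g_i\ll\mathcal G^2$.

**Theorem 1.**

(a) *For PS-stable couplings, $V\ge0$, with equality only on $v\mathcal P$. Every other critical point has $V\ge V_0(1-e^{-c/\epsilon})$.*

(b) *For couplings in $\mathcal C$, $v\mathcal P$ is the only local minimum. The origin is a local maximum, and every remaining critical point has a negative Hessian eigenvalue.*

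(c) *For $g_2=5g_3/6$ the threshold $g_1=35g_3/9$ in (3.4) is exact. For $0<g_1<35g_3/9$ there is an $SU(5)\otimes U(1)$ false vacuum.*

*Proof.* The logarithm in (4.2) makes the origin a local maximum. Each ray has exactly one other stationary point, a minimum, at $\ln y^2=-(F/\epsilon+w)/S$. There
$$V=V_0-\tfrac12\kappa v^4e^{-2f_\epsilon(n)/\epsilon},\qquad f_\epsilon=\frac FS+\epsilon\Big(\frac wS-\frac12\ln S\Big). \tag{4.4}$$
The nonzero critical points of $V$ thus correspond to those of $f_\epsilon$. Local minima and negative Hessian directions carry over. Moreover, $f_\epsilon\to F/S$ in $C^2$ as $\epsilon\to0$.

The space normal to $\mathcal P$ contains no PS singlet, so $\mathcal P$ is critical for $f_\epsilon$. Since $F\ge cD$, the function $f_\epsilon$ is strictly convex on the normal discs of a tube around $\mathcal P$ whose size is independent of $\epsilon$. The tube therefore contains no other critical point. Outside it, $f_\epsilon\ge c$. This proves (a).

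Suppose that (b) failed along a sequence $\epsilon\to0$. Critical points with nonnegative Hessian would then accumulate, outside the tube, at such a point of $F/S$. This contradicts the Lemma.

Finally, the nondegenerate minimum of Sec. III C persists under an invariant $C^2$-small perturbation, which proves (c). ∎

Three further facts will be needed. Like $f_\epsilon$, the function $w$ is critical on $\mathcal P$, and it vanishes there. Thus $w=O(D)$ and $S-24=O(D)$, and (4.2) gives
$$\partial_yV>0\quad\text{for }y>1 . \tag{4.5}$$
Next, for $\xi>0$ and $1\le y\le y_\infty$, the difference $V-V_{PS}(y)$ is comparable to $D$. Lastly, $V(y_\infty,n)$ is, up to scale and a constant, a $C^2$-small perturbation of $F$. By the argument above, for couplings in $\mathcal C$ its critical points outside $\mathcal P$ all have a negative Hessian eigenvalue.

## V. SEMICLASSICAL FIELD EQUATIONS AND FINAL STATE

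With kinetic energy $K=\frac12(\dot r^2+|\phi|^2|\dot n|^2)$, the equations of an expanding flat universe are
$$\nabla_t\dot\phi+3H\dot\phi+\nabla V=0,\qquad 3H^2=\rho=K+V,\qquad \dot\rho=-6HK. \tag{5.1}$$
Covariant derivatives refer to (2.1). The radial component is
$$\ddot r+3H\dot r=|\phi|\frac{d|\phi|}{dr}|\dot n|^2-\partial_rV. \tag{5.2}$$

The gauge field can vanish consistently if and only if $\dot\phi$ is orthogonal to the gauge orbit of $\phi$. This Gauss constraint is preserved by the motion, and defines a set $\mathcal N$ in phase space. Up to pieces of lower dimension, $\mathcal N$ is a vector bundle over the open set of generic orbits. "Almost every" refers to its volume measure.

**Theorem 2.** *Let $\xi\ge0$. For couplings in $\mathcal C$, almost every solution in $\mathcal N$ tends to the PS vacuum orbit. For any PS-stable couplings, every solution with $\rho<V_0(1-e^{-c/\epsilon})$ does so.*

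*Proof.* **1. Solutions are bounded.** For $\xi=0$ this follows from $\dot\rho\le0$.

For $\xi>0$, fix $y_1\in(1,y_\infty)$. In the region $y\ge y_1$ one has $V\ge V_1>0$, and hence $H\ge H_1>0$. By (4.5) and (5.2), the outward velocity $u=\max(\dot r,0)$ obeys
$$\dot u\le-3H_1u+2K/(vy_1).$$
During any stay in the region, $\int K\,dt\le\rho(0)/6H_1$. So $\int u\,dt$, and with it $r$, is bounded.

**2. Solutions converge.** If $\rho\to0$, the solution tends to the vacuum orbit. Otherwise $H\ge c$. Following Ref. [15], put $\mathcal E=\rho+\delta\,\dot V$ with $\delta>0$ small. Then
$$\dot{\mathcal E}=-3H|\dot\phi|^2+\delta\big[{\rm Hess}V(\dot\phi,\dot\phi)-3H\dot V-|\nabla V|^2\big]\le-c\,(|\dot\phi|+|\nabla V|)^2 .$$
Both $|\nabla\mathcal E|$ and the speed in phase space are $O(|\dot\phi|+|\nabla V|)$.

The function $\mathcal E$ is $C^1$ and is built from algebraic functions and logarithms. It is therefore definable in an o-minimal structure, and Kurdyka's inequality applies [18]. If $\mathcal E_\infty$ is the limit of $\mathcal E$, the inequality provides a positive increasing function $\psi$ with
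$$\psi'(\mathcal E-\mathcal E_\infty)\,|\nabla\mathcal E|\ge1$$
on a bounded set, wherever $\mathcal E-\mathcal E_\infty$ is positive and small. Hence $-\frac d{dt}\psi(\mathcal E-\mathcal E_\infty)$ is at least a constant times the speed. The trajectory has finite length and converges to an equilibrium. With Theorem 1(a), this proves the second assertion.

**3. Saddles attract a null set.** Let $\phi_c$ be a critical point whose Hessian has an eigenspace $N_-$ with negative eigenvalue. By the center-stable manifold theorem [19], solutions that stay near $(\phi_c,0)$ lie on a $C^1$ manifold $\mathcal W$ tangent to the nonexpanding modes. The vectors $(0,\eta)$, with $\eta$ a unit vector of $N_-$, are uniformly transverse to $\mathcal W$. It remains to show that $\mathcal W$ has measure zero *within* $\mathcal N$.

Up to a small gauge rotation, a point near $\phi_c$ is $\phi=\phi_c+x$ with $x$ normal to the orbit of $\phi_c$. Choose $\eta$ along the $N_-$ component of $x$, or arbitrarily in $N_-$ if that component vanishes. Split a generator as $T=T'+T''$, with $T'$ in the stabilizer algebra of $\phi_c$ and $T''$ in a fixed complement. Since $T'$ is antisymmetric and preserves both $N_-$ and the normal space,
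$$\langle\eta,T'\phi\rangle=0,\qquad \langle\eta,T''\phi\rangle=O(|x|\,|T''|),\qquad |T\phi|\ge c|T''| .$$
So $\eta$ is within $O(|x|)$ of a vector $\tilde\eta$ orthogonal to the orbit of $\phi$.

The lines $(\phi,\dot\phi+s\tilde\eta)$ stay in $\mathcal N$, and locally each meets $\mathcal W$ at most once. By Fubini's theorem, $\mathcal W\cap\mathcal N$ is null. Countably many such neighborhoods cover all saddles (cf. Ref. [16]). The flow is a local diffeomorphism on $\rho>0$ that preserves $\mathcal N$, so the preimages of these sets at integer times are null as well.

**4. The origin attracts a null set.** Near the origin, $V\le V_0-c|\phi|^4$ and $|\nabla V|=o(|\phi|^2)$. A solution tending to it has $\rho\ge V_0$, so $K\ge c|\phi|^4$ and $|\nabla V|=o(\sqrt K)$. Therefore $\dot K=-(6H+o(1))K$, and the convergence is exponential. Such solutions lie on the strong stable manifold [19], whose dimension, 210, is less than that of $\mathcal N$.

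By Theorem 1(b), no other limit is possible. ∎

## VI. THE INFLATIONARY STAGE

Now let $\xi>0$. Let $z_1$ correspond to the radius $y_1$ fixed above. On the compact region $0\le z\le z_1$, put
$$V_1=\min V>0,\qquad L=\max|\partial_z\ln V| .$$
A subscript 0 on $z$, $\rho$ or $\Phi$ denotes the initial value, so that $1/z_0=1+\xi|\Phi_0|^2/M_0^2$.

**Theorem 3.** *Let the couplings be PS-stable, and suppose that $z_2\equiv e\,z_0(\rho_0/V_1)^{1/3}\le z_1$ and $z_0\le z_1$. For every initial direction and velocity, the number of $e$-folds of accelerated expansion satisfies*
$$N_{\rm acc}\ge\frac1{2eL}\Big(\frac{V_1}{\rho_0}\Big)^{1/3}\Big(1+\frac{\xi|\Phi_0|^2}{M_0^2}\Big)-\frac12\ln\frac{\rho_0}{V_1}. \tag{6.1}$$

*Proof.* Use the number $N$ of $e$-folds as time, and follow the solution until $z$ first equals $z_2$. Put $\Lambda=\ln(\rho_0/V_1)$, $\epsilon_H=K/H^2<3$ and $p=dr/dN$, so that $|p|<\sqrt6$.

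Since $d\ln\rho/dN=-2\epsilon_H$, one has $\int\epsilon_H\,dN\le\Lambda/2$. In particular, at most $\Lambda/2$ $e$-folds have $\epsilon_H\ge1$.

The centrifugal term in (5.2) is nonnegative, so
$$\frac{dp}{dN}\ge-(3-\epsilon_H)(p+\partial_r\ln V).$$
By (2.2), $\partial_r\ln V\le\sqrt{2/3}\,Lz_2$. Integration gives
$$p\ge-\sqrt{2/3}\,Lz_2-\sqrt6\,\min(1,e^{\Lambda/2-3N}).$$
Integrating again, and using (2.2),
$$\ln(z/z_0)\le\tfrac23Lz_2N+\tfrac13(\Lambda+2).$$
But $\ln(z_2/z_0)=1+\Lambda/3$. Reaching $z_2$ therefore takes $N\ge1/(2Lz_2)$, which yields (6.1). ∎

The next result shows that the PS direction is selected before the observable stage. Write $V_\infty=V_{PS}(y_\infty)$.

**Theorem 4.** *Let the couplings lie in $\mathcal C$. Up to gauge rotations and time translations, there is a unique radial PS solution $\phi_*(t)$ with $z\to0$ and $\rho\to V_\infty$ as $t\to-\infty$. For almost every initial $(n,\dot n,\dot r)$ obeying the Gauss constraint, the solution converges to $\phi_*$ as $z_0\to0$. The convergence holds up to a gauge rotation, uniformly on bounded time intervals, with $t=0$ placed at the first crossing of $z=z_1$.*

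*Proof.* In the variables $(z,n,\dot r,\dot n)$, the equations extend as a $C^1$ system to the invariant boundary $z=0$. There they describe damped motion in the potential $V(y_\infty,n)$, with $\ddot r=-3H\dot r$. Steps 2 and 3 of Theorem 2 apply, by the last remark of Sec. IV. Almost every boundary solution therefore tends to $\mathcal P$, and has $\rho\to V_\infty$.

Fix such data and any $\delta>0$. By continuous dependence, solutions with small $z_0$ have $\rho<V_\infty+\delta$ after a time independent of $z_0$. They eventually reach $z_1$, by steps 1 and 2, because (4.5) excludes equilibria with $0<z\le z_1$. The time needed diverges as $z_0\to0$, since $\dot r$ is bounded.

By compactness, any sequence of the shifted solutions has a convergent subsequence. Its limit is defined for all $t\le0$, with $z\le z_1$, $z(0)=z_1$ and $\rho\le V_\infty$.

As $t\to-\infty$, the monotonicity of $\rho$ forces this limit to approach the set of equilibria. These have $z=0$, and $\rho\le V_\infty$ places them on $\mathcal P$. Put $\tilde V=V-V_{PS}(y)$ and, with a small constant $\delta'>0$,
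$$\mathcal E_\perp=\tfrac12|\phi|^2|\dot n|^2+\tilde V+\delta'\langle\dot n,\nabla_n\tilde V\rangle .$$
Near $\mathcal P$, both $\tilde V$ and $|\nabla_n\tilde V|^2$ are comparable to $D$, so $\mathcal E_\perp$ is comparable to $|\dot n|^2+D$. The radial motion contributes $O(|\dot r|)\,\mathcal E_\perp$ to its derivative, and $\dot r\to0$. The computation of step 2 then gives $\dot{\mathcal E}_\perp\le-c\,\mathcal E_\perp$ in the far past. Since $\mathcal E_\perp$ is bounded as $t\to-\infty$, it vanishes. The limit is thus a radial PS solution, and in particular such a solution exists.

For any such solution, (5.2) shows that $a^3\dot r$ decreases from zero, $a$ being the scale factor. So $\dot r<0$ until $z=z_1$, and
$$d\rho/dr=\sqrt{6\rho\,(\rho-V_{PS})}.$$
The right side increases with $\rho$, so the difference of two solutions cannot shrink as $r$ grows. Both tend to $V_\infty$, so they coincide. ∎

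The cylindrical end has infinite volume. Consider the uniform measure on data in $\mathcal N$ with $r\le R$ and $\rho\le\rho_{\max}$, where $\rho_{\max}>V_\infty$. By Theorem 4 and dominated convergence, the fraction that follows $\phi_*$, to any given accuracy over any given number of final $e$-folds, tends to one as $R\to\infty$. This is the sense in which the fine tuning is removed.

The observables follow from the standard slow-roll approximation on $\phi_*$. For $\xi\gg1$ and small $z$, one has $z\propto e^{-\sqrt{2/3}\,r}$ and $V_\infty-V_{PS}\propto z$. This is the familiar plateau [11]. At leading order in the number $N_*$ of remaining $e$-folds,
$$n_s\simeq1-\frac2{N_*},\qquad r_T\simeq\frac{12}{N_*^2},\qquad A_s\simeq\frac{N_*^2V_\infty}{18\pi^2}. \tag{6.2}$$
For $N_*=55$, $n_s\simeq0.964$ and $r_T\simeq0.004$. These agree with Planck and BICEP/Keck, although $n_s$ lies about three standard deviations below the combination that includes ACT and DESI [20].

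The amplitude $A_s=2.1\times10^{-9}$ requires $V_\infty^{1/4}\simeq8.1\times10^{15}$ GeV. In terms of the leptoquark mass $M_X=\mathcal Gv$, one has $V_0=9M_X^4/16\pi^2$. For example, $M_X=2\times10^{16}$ GeV and $\mathcal G^2=0.14$ give $y_\infty\simeq1.21$ and $\xi\simeq1.4\times10^3$.

## VII. PARAMETRIC RESONANCE

On $\phi_*$ one always has $\rho\le V_\infty$. If $V_\infty<V_0$, the homogeneous field cannot return to the SO(10)-symmetric point. With the normalization above this means $M_X\gtrsim1.7\times10^{16}$ GeV, about three times the central estimate of Ref. [6]. The theorems do not need this condition.

In either case the field ends by oscillating about $y=1$. Neglecting the expansion, as in Ref. [2], its radial fluctuations obey
$$\delta\ddot r_k+\big[k^2+\partial_r^2V_{PS}(r(t))\big]\delta r_k=0 . \tag{7.1}$$

**Theorem 5.** *For every $\xi\ge0$, independently of the $g_i$, and for every sufficiently small amplitude, Eq. (7.1) has exponentially growing solutions in a band $0<k<k_c$.*

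*Proof.* Let $T(\rho)$ be the period. The first step is the known criterion for long-wavelength instability (cf. Ref. [21]). Start at the outer turning point $r_m$, and put $f=\partial_rV_{PS}(r_m)$. At $k=0$ the fundamental solutions are $\partial r/\partial r_m$ and $-\dot r/f$. Their monodromy matrix is triangular, with unit diagonal and off-diagonal entry $f^2T'(\rho)$. Variation of constants gives the trace of the monodromy at small $k$ as
$$2+k^2\,T'(\rho)\int_0^T\dot r^2dt+O(k^4).$$
It therefore suffices to show that $T'>0$.

Write $V_{PS}=2V_0s^2$ and $x=y^2-1$. Equation (4.3) gives $x=s-s^2/6+s^3/9+\dots$. The period is proportional to the average of $dr/ds$ over $s=s_{\max}\sin\theta$. So $T'>0$ at small amplitude if $d^3r/ds^3>0$ at $s=0$.

By (2.1), $dr/dx=e^{\ell(x)}$, where
$$\ell=\tfrac12\ln\Big(\frac1{1+x}+6\xi^2v^2\Big)-\ln\big[1-\xi v^2(1+x)\big]+\text{const}$$
is convex. Hence, at $s=0$,
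$$e^{-\ell}\,\frac{d^3r}{ds^3}=\ell''+\ell'^2-\ell'+\frac23\ \ge\ \frac5{12}.\qquad∎$$

The quanta so produced can decay into the lighter Higgs multiplets through the couplings described in Ref. [2]. The efficiency of the resonance in an expanding universe is not estimated here.

## VIII. CONCLUDING REMARKS

The tuned solution of Ref. [2] has been replaced by a statement about almost all homogeneous solutions of the full 210-component theory. In the cone (3.4) there is no false vacuum, and the PS vacuum is reached from almost every initial condition. This holds for minimal coupling too. The cone is optimal on the section $g_2=5g_3/6$.

For $\xi>0$, a large initial field guarantees long inflation, whose last stage is generically the single trajectory $\phi_*$. The resonance band that follows needs no special choice of couplings.

These results have definite limits. The removal of the tuning of the $e$-fold number uses $\xi>0$ and the prescription of Sec. II. The threshold on $\epsilon$ comes from compactness and has not been evaluated. It is therefore not established that, at the physical gauge coupling, it leaves room for negligible scalar loops. Inhomogeneous initial data and the dynamics of the lighter Higgs multiplets have not been included, and the full region of couplings without false vacua remains to be found.

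## APPENDIX

To prove (3.2), let $|\phi|=1$. Let $p_j$ be the squared norm of the part of $\gamma_j$ with vanishing partial trace, and put $p_0=1$.

An operator $o$ on $j$-forms with vanishing partial trace acts on $k$-forms with squared norm $\binom{10-2j}{k-j}|o|^2$. By Schur's lemma, it is enough to check this when $o$ maps one set of $j$ indices to a disjoint set. Also, ${\rm tr}(\gamma_ko)=\binom{4-j}{k-j}{\rm tr}(\gamma_jo)$. Hence
$${\rm tr}\,\gamma_k^2=\sum_{j\le k}\binom{4-j}{k-j}^2\binom{10-2j}{k-j}^{-1}p_j. \tag{A1}$$
With $t_1=4-D$ and $t_2=6-2D+A$, the cases $k=1,2,3$ give
$$p_1=\tfrac{12}5-D,\qquad p_2=\tfrac52-\tfrac78D+A,\qquad p_3=\tfrac{10}7-\tfrac2{21}D-\tfrac23A. \tag{A2}$$
Thus $Z=5p_1\ge0$.

The totally antisymmetric part of $\gamma_2$ is $\Sigma/6$. It has vanishing partial trace and squared norm $B/6$. So $W=6(p_2-B/6)\ge0$.

Finally, $\gamma_3$ belongs to the symmetric square of the three-forms. Under $O(10)$ this decomposes without multiplicities as
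$$(1+54+770+4125)\oplus(210+2100).$$
The two brackets are the $GL(10)$ types with columns of lengths $(3,3)$ and $(5,1)$. Let $e_{ab}$ be the matrix units acting on three-forms. The exchange operator $\sum_{ab}e_{ab}\otimes e_{ba}$ equals $+3$ on the first bracket and $-3$ on the second, and its expectation value in $\gamma_3$ is $t_\times$. The second bracket therefore carries squared norm
$$\tfrac16(3t_1-t_\times)=\tfrac16(D-2A+B).$$
By the factor for $j=2$, $k=3$ in (A1), the **210** carries $\frac23\cdot\frac B6$. What remains for the **2100** is $C/18$, so $C\ge0$.

The part of $\gamma_3$ with vanishing partial trace is $4125+2100$. The **4125** thus carries $p_3-C/18=E/126$, so $E\ge0$.
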